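\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Compacts}{\mathbb{K}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Interval bases and continuous fields]{Interval bases and continuous fields of Kirchberg algebras with rational K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

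\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bentmann and Dadarlat that filtrated K-theory classifies separable continuous fields over $[0,1]$ of stable UCT Kirchberg algebras with rational K-theory. A choice of basis in a zigzag of vector spaces replaces the universal coefficient theorem for accordion spaces and the homological algebra that goes with it.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of a classification theorem for continuous fields of Kirchberg algebras over $I=[0,1]$. A $C(I)$-algebra $A$ has a subquotient $A(Z)$ for every interval $Z\subseteq I$. Cutting $Z$ into a relatively open interval $U$ and an interval $Z\setminus U$ gives an exact sequence
\begin{equation}\label{eq:six}
\K_*(A(U))\to\K_*(A(Z))\to\K_*(A(Z\setminus U))\xrightarrow{\ \delta\ }\K_{*+1}(A(U)).
\end{equation}
These groups and maps form the filtrated K-theory $\FK(A)$. A $C^*$-algebra has \emph{rational K-theory} if its K-groups are $\Q$-vector spaces.

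\begin{theorem}[Bentmann--Dadarlat \cite{BD}]\label{thm:main}
Suppose that every fiber of the separable continuous fields $A$ and $B$ over $I$ is a stable Kirchberg algebra which satisfies the UCT and has rational K-theory. Then each isomorphism $\FK(A)\to\FK(B)$ is induced by a $C(I)$-linear $^*$-isomorphism $A\to B$.
\end{theorem}

As in \cite{BD}, we use two general tools: Kirchberg's isomorphism theorem \cite{Kirchberg}, and the approximation of E-theory by finite spaces due to Dadarlat and Meyer \cite{DM}. They leave the problem specific to the interval, which is to show that, over a finite subdivision of $I$, every homomorphism of filtrated K-theory comes from exactly one E-theory class. We solve it in three steps:
\begin{itemize}
\item linear algebra gives classes $a^j\in\K_*(A(Z_j))$ that restrict to a basis over each closed cell of the subdivision;
\item a homomorphism of filtrated K-theory is determined by its values on the $a^j$;
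\item by the five lemma, an E-theory class can be prescribed freely, and is determined, by its values on the $a^j$.
\end{itemize}

In \cite{BD} the same problem is solved with the universal coefficient theorem of Bentmann and K\"ohler for accordion spaces \cite{BK}, together with a description of the injective modules over the category of natural transformations of filtrated K-theory. The theorem of \cite{BK} is proved by reduction to that of Meyer and Nest for totally ordered spaces \cite{MNfilt}, which rests on homological algebra in triangulated categories. Hashimoto \cite{Hashimoto} has recently given a conceptual form of this reduction, using reflection functors. We need none of these results, and we do not have to determine the natural transformations or the relations among them. The only universal coefficient theorem used here is the ordinary one \cite{RS}.

Several ideas are borrowed. The passage from finite subdivisions to $I$ follows \cite{BD}. Bentmann \cite{Bentmann} used the same passage, and projectivity over $\Q$, for fields with vanishing boundary maps. The K-theory of closed subintervals is the invariant of Dadarlat and Elliott \cite{DE}. Our linear algebra is the type~A case of Gabriel's theorem \cite{Gabriel} (see also \cite{Ringel}), and we prove it by a variant of the filtration argument of Carlsson and de Silva \cite{CdS}. The principle that one zigzag governs the homology over all subintervals is known in level-set persistence \cite{CdSM,BGO}. Our contribution is the use of such a basis to construct E-theory classes directly.

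\section{Preliminaries}

We fix notation and state the published results that we use. All $C^*$-algebras are separable. An \emph{interval} is a non-empty connected subset of $I$, possibly a single point.

\subsection{$C^*$-algebras over spaces and filtrated K-theory}
Following \cite{MNboot}, a $C^*$-algebra $A$ is said to be \emph{over} a space $X$ when a continuous map $\Prim(A)\to X$ is given. Open sets $U\subseteq X$ then determine ideals $A(U)$, and locally closed sets $Z$ determine subquotients $A(Z)$. For $X=I$ this is the same as a $C(I)$-algebra.

\begin{definition}
For $C(I)$-algebras $A$ and $B$, a \emph{homomorphism} $\varphi\colon\FK(A)\to\FK(B)$ is a family of degree-preserving group homomorphisms $\K_*(A(Z))\to\K_*(B(Z))$, one for each interval $Z$, that commutes with all the maps in \eqref{eq:six}.
\end{definition}

Let $Z$ and $W$ be intervals such that $Z\cap W$ is closed in $Z$ and open in $W$. Restriction followed by extension by zero is a $^*$-homomorphism
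\[
A(Z)\twoheadrightarrow A(Z\cap W)\hookrightarrow A(W),
\]
whose effect on K-theory we write as $a\mapsto a|_W$. Changing one end of an interval at a time expresses it as a composite of maps from \eqref{eq:six}. Hence every homomorphism satisfies $\varphi(a|_W)=\varphi(a)|_W$.

\subsection{Bivariant K-theory}
Let $X$ be second countable. The group $\E_0(X;A,B)$ of \cite[\S2]{DM} is defined as in ordinary E-theory, but with asymptotic morphisms $(f_t)$ that are \emph{approximately equivariant}: the distance from $f_t(a)$ to $B(U)$ tends to zero whenever $U$ is open and $a\in A(U)$. The theory has six-term exact sequences for all extensions over $X$. Its elements act on the groups $\K_*(A(Z))$, compatibly with the maps \eqref{eq:six} and with passage to a quotient space of $X$.

\begin{proposition}[{\cite[Theorem 3.2]{DM}}]\label{prop:DM}
Let $U_1,U_2,\dots$ be a basis for the topology of $X$, and let $X^{(k)}$ be the $T_0$-quotient of $X$ with the topology generated by $U_1,\dots,U_k$. The natural map
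$\E_0(X;A,B)\to\varprojlim\E_0(X^{(k)};A,B)$
is surjective.
\end{proposition}

\subsection{Continuous fields of Kirchberg algebras}

\begin{proposition}\label{prop:known}
Let $A$ and $B$ be continuous fields over $I$ of stable UCT Kirchberg algebras.
\begin{enumerate}
\item[(a)] If $Y$ is a closed interval and $D$ has rational K-theory, then the natural map $\E_*(A(Y),D)\to\Hom(\K_*(A(Y)),\K_*(D))$ is bijective.
\item[(b)] If $\alpha\in\E_0(I;A,B)$ induces isomorphisms $\K_*(A(x))\to\K_*(B(x))$ for all $x\in I$, then $\alpha$ is the class of a $C(I)$-linear $^*$-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
The fields are nuclear \cite[Th\'eor\`eme 7.2]{Bauval} and stable \cite[Proposition 3.4]{HRW}. A nuclear continuous field over a finite-dimensional compact metrizable space satisfies the UCT if its fibers do \cite[Theorem 1.4]{Dadarlat}. So $A(Y)$ is nuclear and satisfies the UCT. Thus $\E_*(A(Y),D)=\KK_*(A(Y),D)$, and the $\Ext$ term of the UCT vanishes because $\K_*(D)$ is divisible. This gives (a).

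Since $A$ is nuclear and continuous, $\E_0(I;A,B)=\KK_0(I;A,B)$ by \cite[Theorem 5.4]{DM}. In (b), the UCT shows that $\alpha$ is a KK-equivalence on each fiber. Kirchberg's theorem \cite[Folgerung 4.3]{Kirchberg}, in the form given in \cite[Theorem 2.7]{Dadarlat}, says that a fiberwise KK-equivalence between continuous fields of Kirchberg algebras over a finite-dimensional compact metrizable space is the class of an isomorphism of fields $A\otimes\Compacts\to B\otimes\Compacts$. Stability now gives (b).
\end{proof}

From now on, $A$ and $B$ are as in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:rational}
For every interval $Z$, both $A(Z)$ and $B(Z)$ have rational K-theory.
\end{corollary}

\begin{proof}
For $m\geq1$, the class $m[\mathrm{id}_A]$ satisfies the hypothesis of Proposition~\ref{prop:known}(b). So multiplication by $m$ on $\K_*(A(Z))$ is induced by an automorphism and is bijective. The same applies to $B$.
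\end{proof}

In particular, additive maps between these groups are $\Q$-linear.

\section{Bases over finite approximations of the unit interval}

Fix $n\geq1$. The points $k2^{-n}\in I$ are the \emph{vertices}, the open intervals between consecutive vertices are the \emph{edges}, and both are called \emph{cells}. Let $X_n$ be the set of cells with the quotient topology from $I$. We identify its subsets with unions of cells and call these \emph{cellular}. The part of $\FK$ indexed by cellular intervals is denoted by $\FK_n$. All intervals in this section are cellular.

For $a\in\K_*(A(Z))$ and a cell $c$, define the \emph{component} $a_c\in\K_*(A(\bar c))$ to be $a|_{\bar c}$ if $c\subseteq Z$, and $0$ otherwise. Whenever $a|_W$ is defined,
\begin{equation}\label{eq:components}
(a|_W)_c=a_c\qquad\text{for all cells }c\subseteq W.
\end{equation}
This is clear from the underlying $^*$-homomorphisms: if $c\subseteq Z$, then $Z\cap\bar c\subseteq W$, and otherwise $W\cap\bar c$ misses $Z$. In particular, $a_u|_x=a_x$ for every edge $u\subseteq Z$ and endpoint $x$ of $u$. For such a pair $(u,x)$, let $\delta_u\colon\K_*(A(x))\to\K_{*+1}(A(u))$ be the boundary map of $A(u\cup\{x\})$.

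\begin{lemma}\label{lem:MV}
Let $Z$ be an interval, and let $(u,x)$ range over the pairs of an edge $u\subseteq Z$ and an endpoint $x$ of $u$.
\begin{enumerate}
\item[(a)] Let $v_c\in\K_i(A(\bar c))$ be given for all cells $c\subseteq Z$, and put $v_x=0$ for vertices $x\notin Z$. If $v_u|_x=v_x$ for all $(u,x)$, then the $v_c$ are the components of a class in $\K_i(A(Z))$.
\item[(b)] A class in $\K_i(A(Z))$ whose components all vanish is a sum of classes $\delta_u(w)|_Z$ with $w\in\K_{i+1}(A(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to the closed edges gives a morphism of extensions
\[
\xymatrix@R=1.3pc{
\bigoplus_{u\subseteq Z}A(u)\ar[r]\ar@{=}[d]&A(Z)\ar[r]\ar[d]&\bigoplus_{x\in Z}A(x)\ar[d]\\
\bigoplus_{u\subseteq Z}A(u)\ar[r]&\bigoplus_{u\subseteq Z}A(\bar u)\ar[r]&\bigoplus_{(u,x)}A(x).}
\]
Both statements express the exactness of its Mayer--Vietoris sequence
\[
\bigoplus_{(u,x)}\K_{i+1}(A(x))\to\K_i(A(Z))\to\bigoplus_{c\subseteq Z}\K_i(A(\bar c))\to\bigoplus_{(u,x)}\K_i(A(x)),
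\]
whose maps are $w\mapsto\delta_u(w)|_Z$, $a\mapsto(a_c)$ and $(v_c)\mapsto(v_u|_x-v_x)$.
\end{proof}

A \emph{zigzag} consists of vector spaces $V_1,\dots,V_m$ of any dimension and, for each $k<m$, one linear map between $V_k$ and $V_{k+1}$, in either direction. A \emph{string} is a sequence of vectors $v_k\in V_k$, indexed by a non-empty set $J$ of consecutive integers, such that each given map $V_k\to V_l$ with $k\in J$ sends $v_k$ to $v_l$ if $l\in J$, and to $0$ otherwise.

\begin{lemma}\label{lem:zigzag}
Every zigzag has a family of strings whose terms in $V_k$ form a basis of $V_k$ for each $k$.
\end{lemma}

\begin{proof}
We prove by induction on $m$ that the basis of $V_m$ can moreover be chosen to contain a basis of each member of a given chain $0=F_0\subseteq\dots\subseteq F_r=V_m$. This is clear for $m=1$. Let $m>1$.

If the last map is $f\colon V_{m-1}\to V_m$, apply the induction hypothesis to the subspaces $G_i=f^{-1}(F_i)$. The map $G_i/G_{i-1}\to F_i/F_{i-1}$ is injective, so the basis vectors in $G_i\setminus G_{i-1}$ have images that are independent modulo $F_{i-1}$. Prolong their strings by these images, and complete the images to a basis of $F_i$ modulo $F_{i-1}$. Each added vector is a new string of length one. Strings that reach $G_0=\ker f$ stop there.

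If the last map is $g\colon V_m\to V_{m-1}$, apply the induction hypothesis to the subspaces $G_i=g(F_i)$. The map $F_i/F_{i-1}\to G_i/G_{i-1}$ is surjective, and its kernel is the image of $F_i\cap\ker g$. Prolong the strings of the basis vectors in $G_i\setminus G_{i-1}$ by preimages in $F_i$, and complete these preimages to a basis of $F_i$ modulo $F_{i-1}$ with vectors from $\ker g$. Again each added vector is a new string. The other strings are unchanged.
\end{proof}

Apply Lemma~\ref{lem:zigzag}, for $i=0,1$, to the zigzag of restriction maps
\[
\K_i(A(x_0))\leftarrow\K_i(A(\bar u_1))\to\K_i(A(x_1))\leftarrow\K_i(A(\bar u_2))\to\cdots,
\]
where $x_0,u_1,x_1,u_2,\dots$ are the cells from left to right. Each string is indexed by the cells of an interval, and it lifts to a class over that interval by Lemma~\ref{lem:MV}(a). We obtain intervals $Z_j$ and homogeneous classes $a^j\in\K_*(A(Z_j))$ such that
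\begin{equation}\label{eq:basis}
(a^j_c)_{j\,:\,c\subseteq Z_j}\ \text{ is a basis of }\K_*(A(\bar c))\text{ for every cell }c.
\end{equation}
We call $(a^j)$ an \emph{interval basis}. The next two lemmas justify the name.

\begin{lemma}\label{lem:generate}
A homomorphism $\psi\colon\FK_n(A)\to\FK_n(B)$ that vanishes on all $a^j$ is zero.
\end{lemma}

\begin{proof}
Let $b\in\K_*(A(W))$ be homogeneous. By \eqref{eq:basis} we can write $b_c=\sum_j\lambda^j_c\,a^j_c$ for each cell $c$, with $\lambda^j_c=0$ unless $c\subseteq Z_j\cap W$. Restrict the expansion at an edge $u\subseteq W$ to an endpoint $x$ and compare it with the expansion at $x$. This gives
\begin{equation}\label{eq:lambda}
\lambda^j_u=\lambda^j_x\qquad\text{whenever $u\subseteq W$ and $x\in Z_j\cap\bar u$.}
\end{equation}
So $\lambda^j_c$ has the same value $\lambda^j$ on all cells of the connected set $Z_j\cap W$. Put $\lambda^j=0$ if this set is empty. Only finitely many $\lambda^j$ are non-zero.

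Suppose that $\lambda^j\neq0$. If $u$ and $x$ are as in \eqref{eq:lambda} and one of them lies in $Z_j\cap W$, then so does the other. This says that $Z_j\cap W$ is closed in $Z_j$ and open in $W$, so $a^j|_W$ is defined. By \eqref{eq:components}, all components of
\[
b-\sum_{\lambda^j\neq0}\lambda^j\,a^j|_W
\]
vanish. By Lemma~\ref{lem:MV}(b) and \eqref{eq:basis}, this difference is a linear combination of classes $\delta_u(a^j|_x)|_W$. Since $\psi$ kills these classes and the $a^j|_W$, it kills $b$.
\end{proof}

\begin{lemma}\label{lem:free}
Given classes $b^j\in\K_*(B(Z_j))$ with $\deg b^j=\deg a^j$, there is exactly one $\alpha\in\E_0(X_n;A,B)$ with $\alpha_*(a^j)=b^j$ for all $j$.
\end{lemma}

\begin{proof}
For a $C^*$-algebra $D$ over $X_n$, consider the map
\[
\ev_D\colon\E_*(X_n;A,D)\to\prod_j\K_{*+\deg a^j}(D(Z_j)),\qquad\alpha\mapsto(\alpha_*(a^j))_j.
\]
It is a natural transformation of homology theories in $D$, so it is compatible with the six-term sequences of extensions. We must show that $\ev_B$ is bijective.

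First let $D$ have rational K-theory and be concentrated at one cell $c$. Thus $D(Z)=D$ if $c\subseteq Z$, and $D(Z)=0$ otherwise. An asymptotic morphism into $D$ is approximately equivariant precisely when it vanishes asymptotically on $A(I\setminus\bar c)$, that is, when it factors through $A(\bar c)$ up to equivalence (compare \cite[Proposition 3.13]{MNboot}). The same holds for suspensions, stabilizations and homotopies. With Proposition~\ref{prop:known}(a), we get
\[
\E_*(X_n;A,D)=\E_*(A(\bar c),D)=\Hom\bigl(\K_*(A(\bar c)),\K_*(D)\bigr).
\]
Under this identification $\ev_D$ sends a linear map $f$ to $(f(a^j_c))_{j\,:\,c\subseteq Z_j}$. It is therefore bijective by \eqref{eq:basis}.

Now $B$ is an extension over $X_n$ of $\bigoplus_xB(x)$ by $\bigoplus_uB(u)$, where $x$ runs through the vertices and $u$ through the edges. By Corollary~\ref{cor:rational}, each of these finitely many summands is of the kind just treated. The five lemma finishes the proof.
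\end{proof}

\section{Classification}

\begin{proposition}\label{prop:finite}
Every homomorphism $\varphi\colon\FK_n(A)\to\FK_n(B)$ is induced by exactly one element of $\E_0(X_n;A,B)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:free}, exactly one element $\alpha$ satisfies $\alpha_*(a^j)=\varphi(a^j)$ for all $j$. By Lemma~\ref{lem:generate}, $\alpha_*-\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi\colon\FK(A)\to\FK(B)$ be an isomorphism, and let $\alpha_n\in\E_0(X_n;A,B)$ be the element that induces $\varphi$ on $\FK_n(A)$. The image of $\alpha_{n+1}$ in $\E_0(X_n;A,B)$ also does so, and hence equals $\alpha_n$.

List the relatively open subintervals of $I$ that are cellular for $n=1$, then those for $n=2$, and so on. This is a basis for the topology of $I$, and the $X_n$ are cofinal among the associated finite quotients. Proposition~\ref{prop:DM} gives a class $\alpha\in\E_0(I;A,B)$ that lifts every $\alpha_n$. It induces $\varphi$ on all intervals with dyadic endpoints.

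Let $W$ be any interval. Approximate each non-dyadic endpoint monotonically by dyadic points, from outside if it belongs to $W$ and from inside if it does not. Keeping each end closed or open as in $W$, we obtain dyadic intervals $W_k$ with $A(W)=\varinjlim A(W_k)$, where the maps are given by restriction and extension by zero. By continuity of K-theory, every class in $\K_*(A(W))$ has the form $a|_W$ with $a\in\K_*(A(W_k))$ for some $k$. For such a class,
\[
\alpha_*(a|_W)=\alpha_*(a)|_W=\varphi(a)|_W=\varphi(a|_W).
\]
Thus $\alpha$ induces $\varphi$ on all of $\FK(A)$. In particular it induces isomorphisms on the K-theory of the fibers. By Proposition~\ref{prop:known}(b), $\alpha$ is the class of a $C(I)$-linear $^*$-isomorphism, and this isomorphism induces $\varphi$.
\end{proof}

\section{A remark on coefficients}

Rationality serves two purposes above. It removes the $\Ext$ term in Proposition~\ref{prop:known}(a), and it makes Lemma~\ref{lem:zigzag} available. That lemma fails over $\Z$, already for the map $2\colon\Z\to\Z$. Our argument therefore does not recover the integral universal coefficient theorem of \cite{BK}. For the classification itself some restriction on the K-theory is unavoidable, as \cite[Example 6.5]{DM} shows.

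\end{document}
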